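# Approximation Schemes for Pandora's Problem with Deadlines

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Pandora's problem with deadlines, every box must be opened and selected by its own deadline. The best previously known approximation ratio is $1/2$, due to Qin, Zhang, Zhang and Zhu. We give a deterministic polynomial-time $(1-\varepsilon)$-approximation to the optimal fully adaptive policy, for every fixed $\varepsilon>0$. We obtain the same guarantee when opened boxes never expire, and when every box must be accepted or rejected immediately. When opened boxes never expire, we also show that $1/2$ is the best ratio achievable with a fixed opening order.

## 1. Introduction

### The model

There are $n\ge2$ boxes. Box $i$ has a cost $c_i\ge0$, an integer deadline $d_i\ge1$, and a random value $v_i\ge0$. The values are independent. Their distributions have explicitly listed finite supports, and all data are rational.

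In round $t=1,2,\dots$, a policy may open one unopened box $i$ with $d_i\ge t$. It pays $c_i$ and learns $v_i$. It may then continue, or stop and select at most one *live* box. Its utility is the expected selected value minus the expected total cost. We may assume $d_i\le n$.

Following [10], we consider three rules for how long an opened box $i$ stays live.

- **dl** (deferred to deadline): through round $d_i$. This is the original problem of Berger, Ezra, Feldman and Fusco [4].
- **stop** (deferred until stopping): forever.
- **imm** (immediate commitment): only in the round in which it is opened.

The optimal utilities over fully adaptive policies satisfy $\mathrm{OPT}_{\rm imm}\le \mathrm{OPT}_{\rm dl}\le \mathrm{OPT}_{\rm stop}$. A policy is *partially adaptive* if it fixes a list of boxes in advance and opens a prefix of that list.

### Previous results

Without deadlines, Weitzman's rule is optimal under the two deferred rules [12]. With deadlines, Berger et al. [4] obtained a ratio of about $0.158$, and Amanatidis et al. [3] obtained $1/4-\varepsilon$.

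The best previous result is by Qin, Zhang, Zhang and Zhu [10]. They give a partially adaptive immediate-commitment policy with utility at least $\frac12\mathrm{OPT}_{\rm stop}$, and hence a $1/2$-approximation under each rule. They also show that partially adaptive policies cannot guarantee more than $0.778$ under rule stop. They ask two questions:

1. Can deferred-to-deadline commitment improve the ratio beyond $1/2$?
2. Under a common deferred rule, can efficient fully adaptive algorithms achieve better guarantees than partially adaptive ones?

Approximation schemes were known for two special cases: zero costs with a common deadline (ProbeMax), and immediate commitment without deadlines [8, 11]. The latter is already NP-hard to solve exactly [2]. For a related model in which boxes disappear at random, [13] proves a $1/2$ guarantee and a matching limit for a subclass of fixed-order policies.

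### New results

Let $0<\varepsilon<1/2$, and let $|\mathcal I|$ denote the input length.

**Theorem 1.** *Under each of the rules dl and stop, a deterministic algorithm computes a policy whose utility is at least $1-\varepsilon$ times the fully adaptive optimum for that rule. The policy can be computed and executed in time $n^{2^{O(\varepsilon^{-2}\log(1/\varepsilon))}}\mathrm{poly}(|\mathcal I|)$.*

**Theorem 2.** *In time $(n/\varepsilon)^{O(1/\varepsilon)}\mathrm{poly}(|\mathcal I|)$, one can compute a partially adaptive immediate-commitment policy with utility at least $\max\{(1-\varepsilon)\mathrm{OPT}_{\rm imm},\ \frac12\mathrm{OPT}_{\rm stop}\}$.*

**Theorem 3.** *Under rule stop, there is an instance on which every partially adaptive policy has utility at most $(\frac12+\varepsilon)\mathrm{OPT}_{\rm stop}$.*

Theorem 1 answers the first question, and Theorems 1 and 3 together answer the second. Under rule stop, the benchmark of Theorem 1 is exactly that of [10]. Under the other two rules, the two-box example of [10, Theorem 2] shows that no policy can guarantee more than half of $\mathrm{OPT}_{\rm stop}$. The approximation schemes for those rules therefore compare with the optimum under the same rule.

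### Outline and sources of ideas

The framework of Fu, Li and Xu [8] needs a state that takes constantly many values and never decreases. Under rule dl, the state must record when observed values expire, and the best available value can decrease. We instead prove Theorem 1 in four steps.

1. Round the deadlines to $O(\log n)$ values, leaving a small fraction of the rounds spare.
2. Pass to a game with constantly many outcomes.
3. Use the spare rounds to secure every outcome that is cheap and abundant. After this, some near-optimal policy uses only a constant total "mass" of boxes.
4. Group the boxes into packets so that the relevant history fits in $O(\log n)$ bits, and solve the resulting decision process exactly.

Several ingredients come from earlier work. Geometric rounding of time is standard in scheduling [1]. Charging a cost against the upper tail of a value follows [9, 12]. Rounding small values uniformly and large values through an additive proxy is an idea of Fu, Li and Liu [7]; see also [5]. The state count in step 4 is in the spirit of Chekuri and Khanna [6]. The blocks in the proof of Theorem 2 follow [8, 11].

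## 2. Preliminaries

A set of boxes is *feasible* if all of them can be opened by their deadlines. Equivalently, its $k$th smallest deadline is at least $k$ for every $k$. A maximum-weight feasible set can be found in polynomial time [10, Lemma 2].

We allow randomization and idle rounds. Neither changes the optimum, and idle rounds can be deleted when a policy is executed.

Define
$$\psi_i(x)=\mathbb E(v_i-x)^+-c_i,\qquad w_i(x)=\psi_i(x)^+ .$$
Both functions are nonincreasing, and $w_i$ is the reservation-capped threshold surplus of [10]. Let $W(x)$ be the maximum of $\sum_{i\in S}w_i(x)$ over feasible sets $S$.

**Fact** ([10], Theorem 1 and its proof). *The unique $\tau\ge0$ with $W(\tau)=\tau$ can be computed exactly in polynomial time, and $\tau\le\mathrm{OPT}_{\rm imm}\le\mathrm{OPT}_{\rm stop}\le2\tau$.*

If $\tau=0$, stopping at once is optimal. Otherwise, scale values and costs so that $\tau=1$. All three optima then lie in $[1,2]$, and
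$$\sum_{i\in S}w_i(1)\le1\quad\text{for every feasible }S. \tag{1}$$
Since $(v-1)^+-(v-x)^+\ge(x-1)\mathbf 1[v>x]$, we also have
$$(x-1)\Pr[v_i>x]\le\psi_i(1)-\psi_i(x)\qquad(x>1). \tag{2}$$

Whether a box is opened is independent of its value. So in an expected sum over opened boxes, a function of $v_i$ may be replaced by its mean. We use this without further comment.

The *continuation value* of a policy after a history is the expected selected value minus the expected future costs. Let $O$ be the set of boxes opened after that history. Since $c_j\ge\mathbb E(v_j-1)^+-w_j(1)$, inequality (1) gives
$$\text{continuation value}\ \le\ 1+\mathbb E\Big[v_{\rm selected}-\sum_{j\in O}(v_j-1)^+\Big]. \tag{3}$$
In particular, if all live values are at most $x$, where $x\ge1$, then the continuation value is at most $x+1$.

Put $q=\lceil12/\varepsilon\rceil$ and $\delta=1/q$. In Sections 3–7, fix the rule dl or stop, and write $\mathrm{OPT}$ for its optimum. The *expiry* of box $i$ is $e_i=d_i$ under dl, and $e_i=\infty$ under stop.

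## 3. Rounding the deadlines

Let $h(t)=t-\lfloor t/q\rfloor=\lceil(1-\delta)t\rceil$. This is the number of rounds up to $t$ that are not multiples of $q$. Set
$$\bar d_i=\lceil(1+\delta)^k\rceil,\quad\text{where $k$ is the largest integer with }(1+\delta)^k\le h(d_i).$$
Then $h(h(d_i))\le\bar d_i\le h(d_i)$. Let $\bar e_i$ and $\overline{\mathrm{OPT}}$ be the expiries and the optimum for the deadlines $\bar d$.

*Class $g$* consists of the boxes with $\bar d_i=g$. The number $L$ of nonempty classes is $O(q\log n)$.

**Lemma 4.** $\overline{\mathrm{OPT}}\ge\mathrm{OPT}-4\delta$.

*Proof.* Take any policy, and choose a residue $b$ modulo $q$ uniformly at random. Simulate the policy, but in each round $t\equiv b$ give it an independent sample of the requested value instead of opening the box. If it selects such a box, select nothing.

The simulated run has the original distribution and is independent of $b$. Each cost and the selected value are retained with probability $1-\delta$. Hence the utility is multiplied by exactly $1-\delta$.

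The first $t$ simulated rounds use at most $h(t)$ real rounds, so the new policy is legal for the deadlines $h(d_i)$. Applying this argument twice gives $\overline{\mathrm{OPT}}\ge(1-\delta)^2\mathrm{OPT}\ge\mathrm{OPT}-4\delta$. ∎

## 4. A game with constantly many outcomes

Let $H=q+2$ and $K=qH$. The $K$ numbers $\delta,2\delta,\dots,H$ are called *levels*. Values up to $H$ will be rounded down to a level or to $0$. Larger values will be rounded up to *labels*.

### 4.1 Labels

For $x\ge1$, let $\Phi_g(x)$ be the sum of the $g$ largest numbers $w_j(x)$ in class $g$, or of all of them if there are fewer. Put $\Phi=\sum_g\Phi_g$.

The distinct rounded deadlines up to $g$ sum to at most $2(q+1)g$. So at most $2(q+1)g$ of the boxes counted in $\Phi(x)$ have rounded deadline at most $g$. Sort the counted boxes by rounded deadline and deal them cyclically into $2(q+1)$ sets. Each set is feasible, so (1) gives $0\le\Phi(x)\le2(q+1)$.

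Group all support values $v>H$ according to $\lfloor q\Phi(v)\rfloor$. The label $\lambda(v)$ is the largest value in the group of $v$. There are at most $2q(q+1)+1\le3q^2$ labels. Moreover, $\lambda(v)\ge v$ and $\Phi(v)-\Phi(\lambda(v))\le\delta$.

Consider a history of the rounded instance that ends by opening box $i$ in round $t$. Define $G(x)$ as the maximum of $\sum_{j\in S}w_j(x)$ over sets $S$ of unopened boxes that can legally be opened in rounds $t+1,\dots,\bar e_i$.

**Lemma 5.** *For every such history and every support value $v>H$, we have $G(\lambda(v))\ge G(v)-\delta$.*

*Proof.* Write $\lambda=\lambda(v)$. Let $U$ be the opened set, and let $S$ attain $G(v)$. Suppose $S$ has $m$ boxes of class $g$. Replace them by the $m$ unopened boxes of that class with largest $w_j(\lambda)$. The schedule remains legal.

For $\theta>0$, let $A\supseteq A'$ be the sets of class-$g$ boxes with $w_j(v)>\theta$ and with $w_j(\lambda)>\theta$, respectively. The loss in this class is at most
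$$\int_0^\infty\big(\min\{m,|A\setminus U|\}-\min\{m,|A'\setminus U|\}\big)\,d\theta .$$
Put $s=|A'\cap U|$. Since $U\cup S$ is feasible for $\bar d$, we have $m\le g-s$. For $y\ge x$, the difference $\min\{k,y\}-\min\{k,x\}$ is nondecreasing in $k$. The integrand is therefore at most
$$\min\{g-s,|A\setminus U|\}-\min\{g-s,|A'\setminus U|\}\le\min\{g,|A|\}-\min\{g,|A'|\}.$$
The right side integrates to $\Phi_g(v)-\Phi_g(\lambda)$. Summing over $g$ proves the lemma. ∎

### 4.2 The game

The *outcome* of box $i$ is
$$X_i=\begin{cases}\delta\lfloor v_i/\delta\rfloor&\text{if }v_i\le H,\\ \lambda(v_i)&\text{if }v_i>H.\end{cases}$$
The game $\Gamma$ uses the original deadlines and expiries. At most one box is opened per round, and there are no separate opening costs.

- **Phase 1.** Opening box $i$ reveals $X_i$ and pays the player $\psi_i(H)$, which may be negative. The player may stop. Its terminal reward is then the largest live level, or $0$ if there is none.
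- **Phase 2.** This phase starts as soon as some box $i$ shows a label $\lambda$. Through round $e_i$, the player may open further boxes, each by its deadline. Box $j$ pays $w_j(\lambda)$ and reveals nothing. The terminal reward is $H$.

Let $\bar\Gamma$ be the same game with $\bar d,\bar e$ in place of $d,e$. We write $\operatorname{val}$ for the optimal expected payoff of a game.

Put $\gamma_i=(-\psi_i(H))^+$, so that $\psi_i(H)=w_i(H)-\gamma_i$, and write $\gamma(S)=\sum_{i\in S}\gamma_i$. In either phase, box $i$ pays at most $w_i(H)$. By (1), the positive payments in any run total at most $1$. By (2),
$$\Pr[X_i\text{ is a label}]\le\frac{w_i(1)+\gamma_i}{q+1}. \tag{4}$$

**Lemma 6.** *(a) $\operatorname{val}(\bar\Gamma)\ge\overline{\mathrm{OPT}}-2\delta$.*

*(b) Every policy for $\Gamma$ can be converted efficiently into a policy for the original instance, with loss at most $\delta$.*

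*Proof.* Consider a policy for the original or the rounded instance. Let $\mathcal A$ be the event that it sees a value above $H$. On $\mathcal A$, let $v$ be the first such value, and let $V$ be the continuation value at that moment. Let $P$ be the set of boxes opened up to and including that moment, or all opened boxes if $\mathcal A$ fails. Since $\sum_{i\in P}(v_i-H)^+=\mathbf 1_{\mathcal A}(v-H)$, the utility equals
$$\mathbb E\Big[\sum_{i\in P}\psi_i(H)+\mathbf 1_{\mathcal A^c}\,v_{\rm selected}+\mathbf 1_{\mathcal A}\,(H+V-v)\Big]. \tag{5}$$

**(a)** Take an optimal policy for the rounded instance. Let $\mathcal B$ be the event that it sees at least two values above $H-1$.

We first show $\Pr[\mathcal B]\le\delta$. When the first value $x>H-1$ appears, the continuation value is at least $x$, because the policy could stop. The random variable in brackets in (3) is always at most $x$. If the largest later value $Z$ exceeds $H-1$, this variable is at most
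$$\max\{x,Z\}-(Z-1)=x+1-\min\{x,Z\}\le x-q.$$
Thus $x\le1+x-q\Pr[\mathcal B\mid\text{history}]$, which proves the bound.

Next, suppose the first value $v>H$ has just appeared, in box $i$. We claim that
$$V\le v+G(v)+\Pr[\mathcal B\mid\text{history}]. \tag{6}$$
If an earlier value exceeded $H-1$, this follows from $V\le v+1$. Otherwise, follow the policy until the first of three events.

- It sees another value $v_j>H-1$. The continuation value is then at most $\max\{v,v_j\}+1$.
- It stops. It then receives at most $v$.
- It continues past round $\bar e_i$. All live values are then at most $H-1$, so the continuation value is at most $H<v$.

Let $O$ be the set of boxes opened during this stretch. The three bounds give
$$V\le v+\mathbb E\sum_{j\in O}\big((v_j-v)^+-c_j\big)+\Pr[\mathcal B\mid\text{history}].$$
The middle term equals $\mathbb E\sum_{j\in O}\psi_j(v)\le G(v)$. This proves (6).

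Now play $\bar\Gamma$ as follows. In Phase 1, imitate the optimal policy, sampling each $v_i$ conditionally on $X_i$. In Phase 2, open a set attaining $G(\lambda(v))$. Compared with (5), this loses at most $\Pr[\mathcal B]\le\delta$ through (6). It loses at most another $\delta$, through rounding on $\mathcal A^c$ and through Lemma 5 on $\mathcal A$.

**(b)** Imitate Phase 1. If the game policy stops in that phase, the corresponding real value is at least its terminal reward.

Suppose instead that a value $v>H$ appears and the game policy schedules a set $S$ for Phase 2. Delete from $S$ the boxes with $w_j(v)=0$; these also have $w_j(\lambda(v))=0$. Open the remaining boxes in order, and accept the first value above $v$. If there is none, accept $v$, which is still live.

Each remaining box has $\psi_j(v)>0$. By (1) and (2), $\sum_{j\in S}\Pr[v_j>v]\le1/(H-1)\le\delta$. So each is opened with probability at least $1-\delta$, and
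$$V-v\ge(1-\delta)\sum_{j\in S}w_j(v)\ge\sum_{j\in S}w_j(\lambda(v))-\delta.$$
Now apply (5). ∎

## 5. Securing cheap and abundant levels

Set
$$M=qKH,\qquad Q=qK,\qquad M'=Q(M+1).$$
For a level $a$, write $p_{ia}=\Pr[X_i=a]$. Call box $i$ *$a$-cheap* if $\gamma_i\le p_{ia}/M$.

Let $F_a$ be the largest $F\in\{\bar e_1,\dots,\bar e_n\}$ for which some $\bar d$-feasible set of $a$-cheap boxes, all with $\bar e_i\ge F$, satisfies $\sum p_{ia}\ge M'$. If there is no such $F$, put $F_a=-1$. We can compute $F_a$ and a witnessing set by solving at most $n$ maximum-weight feasible set problems.

The game $\Gamma^+$ is $\bar\Gamma$ with two changes.

1. Each level $a$ with $F_a\ne-1$ is live for free, from the start through round $F_a$.
2. If $X_i=a$ and $\bar e_i\le F_a$, the outcome of box $i$ is reported as $0$.

The outcomes hidden by the second change are dominated by the free levels, and a policy can resample them. Hence
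$$\operatorname{val}(\Gamma^+)\ge\operatorname{val}(\bar\Gamma). \tag{7}$$
The next lemma shows that the spare rounds can supply the free levels.

**Lemma 7.** *Every policy $\sigma$ for $\Gamma^+$ can be converted efficiently into a policy for $\Gamma$, with loss at most $3\delta$.*

*Proof.* For each level $a$ with $F_a\ne-1$, sort its witnessing set by rounded deadline. Delete the first $Q-1$ boxes, and split the rest by index modulo $Q$. Some part has $\sum p_{ja}\ge M$. Call this part *reserve $a$*. Its $\ell$th box has deadline at least $\ell Q$.

We interleave $\sigma$ with one process for each reserve.

- Round $t$ of $\sigma$ runs in the $t$th real round that is not a multiple of $q$. Since $\bar d_i\le h(d_i)$, this respects all original deadlines and expiries.
- Reserve $a=k\delta$ examines its $\ell$th box in real round $kq+(\ell-1)Q\le\ell Q$. It halts once it sees outcome $a$.

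All these rounds are distinct. In particular, the union of the reserves is feasible. A process that requests an already opened box simply reads its outcome. Otherwise the processes ignore each other, and $\sigma$ receives outcomes as reported in $\Gamma^+$.

The interleaving ends at the first of the following events.

1. If $\sigma$ sees a label, halt the reserves and let $\sigma$ play Phase 2.
2. If a reserve sees a label, end the game with terminal reward $H$.
3. If $\sigma$ stops without using a free level, stop.
4. If $\sigma$ stops and uses the free level $a$, run only reserve $a$ until it has found outcome $a$, is exhausted, or sees a label. Then stop.

In case 4, a box $j$ in which the reserve finds $a$ is live when we stop. If it was found before $\sigma$ stopped, this holds because $\sigma$ stopped by its round $F_a\le\bar e_j$. Otherwise we stop in the round in which $j$ is examined, which is at most $d_j$.

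To bound the loss, fix all outcomes. Let $R$ be the set of boxes the reserves would examine if each ran until it found its level or was exhausted. Let $\mathcal E_1$ be the event that some reserve does not contain its level. Let $\mathcal E_2$ be the event that some box of $R$ has a label. Compared with running $\sigma$ alone in $\Gamma^+$, the loss is at most
$$\gamma(R)+H\,\mathbf 1_{\mathcal E_1}+\mathbf 1_{\mathcal E_2}. \tag{8}$$
Indeed, a box $j$ first opened by a reserve pays $w_j(H)-\gamma_j$, whereas $\sigma$ would receive at most $w_j(H)$ from it. Case 2 forfeits at most $1$ in positive payments. The terminal reward can fall below that of $\sigma$ only when a reserve is exhausted in case 4.

For reserve $a$, the expected sum of $p_{ja}$ over examined boxes equals its success probability, which is at most $1$. Cheapness therefore gives $\mathbb E\gamma(R)\le K/M\le\delta$. Next, $\Pr[\mathcal E_1]\le K\exp(-M)\le K/M=\delta/H$. Finally, the event $j\in R$ is independent of $X_j$, so (1) and (4) give $\Pr[\mathcal E_2]\le(1+\delta)/(q+1)=\delta$. Thus (8) has expectation at most $3\delta$. ∎

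In $\Gamma^+$, box $i$ is fully described by its class and a vector $z_i$ with the following coordinates:

- the probability of each nonzero reported outcome;
- the Phase 1 payment $\psi_i(H)$;
- the Phase 2 payment $w_i(\lambda)$ for each label $\lambda$.

The dimension is $D\le K+6q^2+1$. The *mass* of box $i$ is $\mu_i=\|z_i\|$; all norms below are $\ell_1$ norms. Define
$$C_0=KM'+3q^2+2,\qquad C=C_0\big(1+q(H+1)^2\big).$$

**Lemma 8.** *There is a deterministic policy $\pi$ for $\Gamma^+$ with expected payoff at least $\operatorname{val}(\Gamma^+)-\delta$ that opens total mass at most $C$ in every run.*

*Proof.* Let $S$ be $\bar d$-feasible, and fix a level $a$. Only boxes with $\bar e_i>F_a$ can report $a$. By maximality of $F_a$, the $a$-cheap ones among these in $S$ have $\sum p_{ia}<M'$. The others have $\sum p_{ia}\le M\gamma(S)$.

By (1) and (4), the label probabilities sum to at most $1+\gamma(S)$ over $S$. The same bound holds for $\sum_{i\in S}|\psi_i(H)|$. The Phase 2 coordinates sum to at most $3q^2$. Hence
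$$\sum_{i\in S}\mu_i\le C_0(1+\gamma(S)). \tag{9}$$

Take an optimal deterministic policy that never idles and opens only boxes with positive payment in Phase 2. Such boxes have $\gamma_j=0$. If $O$ is the opened set, the payoff is therefore at most $H+1-\gamma(O)$. The expected payoff is nonnegative, so $\mathbb E\gamma(O)\le H+1$.

Stop the policy just before $\gamma(O)$ would exceed $q(H+1)^2$. By Markov's inequality, this happens with probability at most $\delta/(H+1)$, and it forfeits at most $H+1$. Now apply (9). ∎

We discard all boxes with $\mu_i=0$ or $\mu_i>C$, since $\pi$ does not need them.

## 6. Solving the game with packets

### 6.1 Packet policies

Let $\alpha=\delta/(24C^2)$. Partition $[-1,1]^D$ into $T=(2D/\alpha)^D$ cubes of side $\alpha/D$. The *type* of box $i$ is the cube containing $z_i/\mu_i$. Boxes $i,j$ of the same type satisfy
$$\|z_i/\mu_i-z_j/\mu_j\|\le\alpha. \tag{10}$$

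Put $\eta=\alpha^2/(LT)$. For each class and type, divide the boxes into *pools* as follows. Each pool has a weight and a fixed queue of *packets*.

- **Big pools.** For $\ell\ge0$, one pool contains the boxes with $\alpha\eta(1+\alpha)^\ell<\mu_i\le\alpha\eta(1+\alpha)^{\ell+1}$. Its weight is $(1+\alpha)^\ell$. Its packets are its individual boxes, in any order.
- **The tiny pool.** This pool contains the boxes with $\mu_i\le\alpha\eta$, and has weight $1$. Scan its boxes in nonincreasing order of mass. Close a packet as soon as its mass exceeds $(1-\alpha)\eta$. A final incomplete packet is not queued. Every queued packet has mass in $((1-\alpha)\eta,\eta]$.

*Playing* a packet of $s$ boxes takes exactly $s$ rounds. In Phase 1, its boxes are opened in order until a nonzero outcome is reported, and its remaining rounds are idle. The outcome of the packet is that nonzero outcome, or $0$ if there is none. In Phase 2, all its boxes are opened. The last of the $s$ rounds must be at most the deadline of the class. In Phase 2, it must also be at most the expiry of the labelled box.

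A *packet policy* repeatedly either stops or plays the next packet of some pool. Let $k_r$ be the number of packets it has played from pool $r$, and let $\omega_r$ be the weight of that pool. We require that at all times
$$\sum_r k_r\omega_r\le N:=\frac{C}{\alpha\eta}=\frac{CLT}{\alpha^3}. \tag{11}$$

**Lemma 9.** *An optimal packet policy can be computed in time $\exp(O(N))\,\mathrm{poly}(|\mathcal I|)$.*

*Proof.* The vector $(k_r)$ determines the current round and the remaining packets. In Phase 1, the rest of the state is the latest expiry of an observed outcome at each level. In Phase 2, it is the label and its expiry. This gives at most $(L+1)^K+3q^2L=\exp(O(N))$ possibilities per vector.

The number of nonnegative integer vectors satisfying (11) is at most
$$\sum_{(k_r)}\exp\Big(N-\sum_rk_r\omega_r\Big)=\exp(N)\prod_r\frac1{1-\exp(-\omega_r)}\le\exp\Big(N+2\sum_r\exp(-\omega_r)\Big).$$
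Since $(1+\alpha)^\ell\ge1+\alpha\ell$, the pools of one class and type contribute at most $\exp(-1)(2+1/\alpha)\le1/\alpha$ to the last sum. So there are at most $\exp(N+2LT/\alpha)\le\exp(3N)$ vectors.

Every move increases some $k_r$. We can thus enumerate the reachable states and apply backward induction. Each state value is an expectation, under the product distribution, of a sum of payments and a terminal reward. It therefore has polynomial bit length. ∎

### 6.2 Packet policies are nearly optimal

**Lemma 10.** *Some packet policy has expected payoff at least $\operatorname{val}(\Gamma^+)-2\delta$.*

*Proof.* We construct a randomized packet policy that simulates the policy $\pi$ of Lemma 8. This suffices, because backward induction is optimal among randomized history-dependent policies.

View $\pi$ as a decision tree. Add a leaf for each outcome of probability zero, at which $\pi$ ends the game. Then $\pi$ is defined on every outcome sequence, and it still opens mass at most $C$ on every branch.

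**The simulation.** Suppose $\pi$ requests box $i$.

If $i$ is in a big pool, play the next packet of that pool and pass its outcome to $\pi$.

If $i$ is in a tiny pool, let $x$ be the mass that $\pi$ has previously requested from this pool. Let $k$ be the number of packets already played from it. Put
$$y=x/\eta-k,\qquad u=\mu_i/\eta\le\alpha.$$
Call the request *blocked* if $y+u<1$. If it is not blocked, then with probability $(1-\alpha)u$ play the next packet and pass its outcome to $\pi$. Whenever no packet is played, use no round and pass outcome $0$. These rules maintain $y\ge0$.

In Phase 2, the same rules apply, but no outcomes are passed. Stop when $\pi$ stops.

**Legality.** In a big pool, the simulator uses exactly as many boxes as $\pi$ requests.

Suppose it plays packet $k+1$ of a tiny pool. Then $\pi$ has requested mass at least $(k+1)\eta$ from that pool, including the current request. Each packet has mass at most $\eta$, so packet $k+1$ exists. The first $k+1$ packets consist of the heaviest boxes of the pool, and their total mass is at most $(k+1)\eta$. Hence they contain no more boxes than $\pi$ has requested from the pool.

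It follows that after every request, the simulator has used no more rounds than $\pi$. Each packet also has the same class as the requested box. So all deadlines and expiries are respected, and the simulator's terminal reward is at least that of the leaf reached by $\pi$.

Finally, $\pi$ has requested mass at least $\alpha\eta\,k_r\omega_r$ from each pool $r$. This gives (11).

**The error in one request.** For a packet $P$, define $z_P$ in the same way as $z_i$. It lists the probabilities of the packet's nonzero outcomes, its expected Phase 1 payment, and its Phase 2 payments. Conditional on the past, let $\tilde z$ be the corresponding vector for the simulator's response to a request for box $i$.

In a big pool, $\tilde z=z_j$ for a box $j$ of the same pool. By (10),
$$\|\tilde z-z_i\|\le|\mu_j-\mu_i|+\alpha\mu_i\le2\alpha\mu_i.$$

Now consider an unblocked tiny request, with next packet $P$. When $P$ is played, each of its boxes is reached with probability at least $1-\eta$. Hence
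$$\Big\|z_P-\sum_{j\in P}z_j\Big\|\le\eta^2\le\alpha\eta.$$
By (10) and the bounds on the mass of $P$,
$$\Big\|\sum_{j\in P}z_j-\frac{\eta}{\mu_i}z_i\Big\|\le2\alpha\eta.$$
Since $\tilde z=(1-\alpha)(\mu_i/\eta)z_P$, we obtain $\|\tilde z-z_i\|\le4\alpha\mu_i$.

For a blocked request, $\tilde z=0$ and the error is $\mu_i$.

**The blocked mass is small.** Fix a tiny pool. Consider the positive potential $\exp(-\alpha y)$, which starts at $1$. An unblocked request multiplies it in expectation by
$$\exp(-\alpha u)\big(1+(1-\alpha)u(\exp(\alpha)-1)\big)\le\exp(-\alpha u)(1+\alpha u)\le1.$$
A blocked request has $y+u<1$, so it decreases the potential by at least $\alpha u\exp(-\alpha)\ge\alpha u/2$.

The expected blocked mass in this pool is therefore at most $2\eta/\alpha$. There are at most $LT$ tiny pools, so the total expected blocked mass is at most $2\alpha$. Altogether,
$$\mathbb E\sum_{\text{requests}}\|\tilde z-z_i\|\le4\alpha C+2\alpha\le6\alpha C. \tag{12}$$

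**Comparing payoffs.** For a node $\nu$ of the tree, let $J(\nu)$ be the expected sum of the future payments and terminal reward of $\pi$, under the true distributions. Then $|J(\nu)|\le C+H\le2C$.

At a Phase 1 node requesting $i$, with child $\nu_o$ for outcome $o$,
$$J(\nu)=\psi_i(H)+J(\nu_0)+\sum_{o\ne0}\Pr[i\text{ reports }o]\,\big(J(\nu_o)-J(\nu_0)\big).$$
At a Phase 2 node, $J(\nu)$ is $w_i(\lambda)$ plus the value of its only child. In both cases, replacing $z_i$ by $\tilde z$ changes the right side by at most $4C\|\tilde z-z_i\|$.

Sum these one-step comparisons along the simulated run and take expectations. The values of $J$ telescope. By (12), the simulator's expected payoff is at least
$$J(\text{root})-24\alpha C^2=J(\text{root})-\delta.$$
Lemma 8 completes the proof. ∎

## 7. Proof of Theorem 1

Construct $\Gamma^+$ and compute an optimal packet policy using Lemma 9. By Lemma 10, inequality (7), Lemma 6(a) and Lemma 4, its expected payoff is at least
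$$\operatorname{val}(\bar\Gamma)-2\delta\ \ge\ \overline{\mathrm{OPT}}-4\delta\ \ge\ \mathrm{OPT}-8\delta.$$
Lemmas 7 and 6(b) convert it into a policy for the original instance with utility at least
$$\mathrm{OPT}-12\delta\ge(1-\varepsilon)\mathrm{OPT}.$$
Both conversions are deterministic.

The constants $C$ and $1/\alpha$ are polynomial in $q$, and $D=O(q^2)$. Thus $T=2^{O(q^2\log q)}$. Since $L=O(q\log n)$, we get $N=2^{O(q^2\log q)}\log n$. Lemma 9 now gives the stated running time. ∎

## 8. Immediate commitment: proof of Theorem 2

Define
$$f_i(x)=x+w_i(x)=\max\{x,\ \mathbb E\max\{v_i,x\}-c_i\}.$$
This function is nondecreasing and $1$-Lipschitz. For a legal opening sequence $i_1,\dots,i_m$, set $x_{m+1}=0$ and $x_t=f_{i_t}(x_{t+1})$. Call $x_1$ the *value* of the sequence.

A partially adaptive policy attains this value. It deletes the boxes with $w_{i_t}(x_{t+1})=0$, and accepts box $i_t$ when $v_{i_t}>x_{t+1}$. Conversely, rejected values do not affect the future, so some optimal policy follows a fixed sequence. Hence $\mathrm{OPT}_{\rm imm}$ is the maximum value of a legal sequence.

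For every sequence, every interval $[s,t]$ of positions and every $\theta\ge0$,
$$x_s\ge\min\Big\{\theta,\ x_{t+1}+\sum_{k=s}^t w_{i_k}(\theta)\Big\}. \tag{13}$$
Indeed, if $x_s<\theta$, then each position $k$ in the interval adds at least $w_{i_k}(\theta)$.

**Blocks.** Fix an optimal sequence, with values $x_t\in[0,2]$. Call position $t$ *special* if $\lfloor qx_t\rfloor\ne\lfloor qx_{t+1}\rfloor$. There are at most $2q$ special positions. The other positions form at most $2q+1$ maximal intervals, which we call *blocks*.

For a block $[s,t]$, there is a multiple $\theta$ of $\delta$ such that $x_s,\dots,x_{t+1}\in[\theta,\theta+\delta)$. The *score* of box $i$ for this block is $\min\{w_i(\theta),\delta\}$, rounded down to a multiple of $\delta^2/n$. The difference $x_s-x_{t+1}$ is less than $\delta$ and is at most $\sum_{k=s}^tw_{i_k}(\theta)$. So the block's total score is at least $x_s-x_{t+1}-\delta^2$.

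**The algorithm.** Enumerate $m$, the special positions, their boxes, and the threshold $\theta$ of each block. There are $(nq)^{O(q)}$ choices.

For each legal choice, run a dynamic program over the remaining boxes in deadline order. A box is either discarded or placed in the first empty position of some block, provided that position is at most its deadline. The state records the number of boxes and the total score of each block. There are $(nq)^{O(q)}$ states, and we keep one assignment per reachable state.

Output the complete sequence of largest value.

**Analysis.** Consider the correct choice. Sorting each block of the optimal sequence by deadline preserves legality. So the dynamic program finds a sequence with the same special boxes and the same block scores. Let $x'_t$ be its values.

Work backwards through the special positions and blocks. We claim that after $k$ blocks have been processed, $x'\ge x-\delta-k\delta^2$ at the current position. A special position preserves this inequality, because $f_i$ is nondecreasing and $1$-Lipschitz. For a block $[s,t]$, inequality (13) gives
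$$x'_s\ge\min\{x_s-\delta,\ x'_{t+1}+x_s-x_{t+1}-\delta^2\},$$
which proves the induction step. Therefore
$$x'_1\ge\mathrm{OPT}_{\rm imm}-\delta-(2q+1)\delta^2\ge(1-\varepsilon)\mathrm{OPT}_{\rm imm}.$$

Finally, include as one more candidate the sequence used in [10]: a set attaining $W(1)=1$, in deadline order. By (13), its value is at least $1\ge\frac12\mathrm{OPT}_{\rm stop}$. ∎

## 9. The limit of partial adaptivity: proof of Theorem 3

Fix an integer $s\ge2$, and put $B=s(s+1)$. The instance has two kinds of boxes.

- There are $s^2$ *early* boxes, with deadline $s^2$ and cost $1$. Each has value $s+1$ with probability $1/s$, and value $0$ otherwise.
- There are $s^3$ *late* boxes, with deadline $s^2+s^3$ and cost $0$. Each has value $B$ with probability $1/(s^3B)$, and value $0$ otherwise.

**A fully adaptive policy.** Open early boxes until one is nonzero or none remain. This alone yields utility $1-(1-1/s)^{s^2}\ge1-1/s$. Then open all the late boxes. This adds at least
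$$(B-s-1)\big(1-\exp(-1/B)\big)\ge(1-1/s)(1-1/B)\ge1-2/s.$$
Hence $\mathrm{OPT}_{\rm stop}\ge2-3/s$.

**Partially adaptive policies.** Assign to each opened box $i$ the contribution $\psi_i(x)$, where $x$ is the largest value seen before it, initially $0$. The increases of the running maximum telescope, so the utility is at most the expected total contribution. An early box contributes $1/s$ if $x=0$, and $-1$ otherwise. A late box contributes at most $1/s^3$.

Fix a list, and suppose it has $m$ early boxes in its first $s^2$ positions. No other early box can be opened. Let $Y$ be the index, among these $m$ boxes, of the first with nonzero value. Put $Y=\infty$ if there is none. We bound the contributions in three groups.

1. The positive contributions of early boxes have expected total at most $\sum_{j=1}^m\frac1s(1-\frac1s)^{j-1}=\Pr[Y\le m]$.
2. Late boxes in the first $s^2$ positions contribute at most $1/s$.
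3. The other late boxes contribute at most $1$. If any of them is opened and $Y<m$, then the $m$th early box was opened and contributed $-1$. So these late boxes, together with all negative contributions, total at most $\mathbf 1[Y\ge m]$.

The utility is therefore at most
$$\Pr[Y\le m]+\Pr[Y\ge m]+\frac1s\le1+\frac2s.$$
The ratio $(1+2/s)/(2-3/s)$ tends to $1/2$ as $s\to\infty$. ∎

Together with [10, Theorem 1], this shows that the best ratio for partially adaptive policies under rule stop is exactly $1/2$. Our instance uses positive costs and two deadlines, whereas the $0.778$ bound of [10] holds with zero costs and one deadline.

## References

[1] F. Afrati et al. Approximation schemes for minimizing average weighted completion time with release dates. *FOCS*, 1999.

[2] S. Agrawal, J. Sethuraman, X. Zhang. On optimal ordering in the optimal stopping problem. *EC*, 2020.

[3] G. Amanatidis, B. Berger, T. Ezra, M. Feldman, F. Fusco, R. Reiffenhäuser, A. Tsikiridis. Pandora's box problem with time constraints. *Artificial Intelligence* 349:104426, 2025.

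[4] B. Berger, T. Ezra, M. Feldman, F. Fusco. Pandora's problem with deadlines. *AAAI*, 2024.

[5] H. Beyhaghi, T. Han, A. Luqman. Multi-selection Pandora's problem with nonobligatory inspection: a PTAS and a structural separation. arXiv:2612.07825, 2026.

[6] C. Chekuri, S. Khanna. A polynomial time approximation scheme for the multiple knapsack problem. *SIAM Journal on Computing* 35(3), 2005.

[7] H. Fu, J. Li, D. Liu. Pandora box problem with nonobligatory inspection: hardness and approximation scheme. *STOC*, 2023.

[8] H. Fu, J. Li, P. Xu. A PTAS for a class of stochastic dynamic programs. *ICALP*, 2018.

[9] R. Kleinberg, B. Waggoner, E. G. Weyl. Descending price optimally coordinates search. *EC*, 2016.

[10] S. Qin, C. Zhang, Y. Zhang, Z. Zhu. A 1/2-approximation for Pandora's problem with deadlines. arXiv:2610.13775, 2026.

[11] D. Segev, S. Singla. Efficient approximation schemes for stochastic probing and prophet problems. *EC*, 2021.

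[12] M. L. Weitzman. Optimal search for the best alternative. *Econometrica* 47(3):641–654, 1979.

[13] Nanda Kishore B. Pandora's box with disappearing boxes: an unconditional half and its limits. arXiv:2612.07197, 2026.
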